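\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}

\title{Randomized Vote Elicitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst seeks the winner of an $m$-candidate election under a positional scoring rule. Each of her queries returns the distribution of voters' rankings of $t$ candidates. Halpern, Hossain, and Tucker-Foltz (2024) determined the deterministic query complexity of this task and left the randomized complexity open, apart from the Borda count with three candidates. For queries of the smallest size that the rule permits, we give a closed formula for the randomized complexity at every $m$ and every success probability. The formula is exact for all rules other than the Borda count and its affine transforms, where it exceeds the truth by at most one query. For larger queries, we show that the complexity is asymptotically a covering number, uniformly over rules and query sizes, and we compute its leading constant for every fixed query size.
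\end{abstract}

\section{Introduction}

Voters who face many alternatives cannot be expected to rank all of them. An analyst can instead poll them about a few alternatives at a time, but there are many such polls to run, and she must cover every relevant comparison to be sure of the result. If she can afford only some of the polls, how likely can she be to name the winner?

We study this question in the model of \citet{HHT}. There are $m$ candidates, and a query returns the population distribution of rankings of any $t$ of them. Each positional scoring rule has an \emph{order} $d$, the smallest query size with which its winner can be computed. The Borda count has order $2$ and plurality has order $m$. The analyst may randomize and adapt, and she is judged by her probability of naming a winner in the least favorable electorate.

Halpern, Hossain, and Tucker-Foltz show that $\delta\binom md/\binom td$ queries cannot guarantee a success probability above
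\begin{equation}
\min\left\{\delta+\frac1m,\ \delta+\frac{1-\delta}{d}\right\}.\label{eq:old}
\end{equation}
Their best general guarantee is the $1/m$ of a blind guess. They solve the case of the Borda count with three candidates and pose the general case as an open problem.

Our results come in three groups. First, we determine what queries reveal. Any family of queries partitions the candidates into \emph{blocks}, and the answers identify the total score of each block. We construct electorates in which even these totals are worth no more than a single piece of ordinal information: the ranking of the blocks by their worst members (Propositions \ref{prop:blocks} and \ref{prop:ordinal}).

Second, we treat queries of size $t=d$. For $1\le n\le m$ and $r\equiv\lfloor m/n\rfloor$, let
\begin{equation}
v(m,n)\equiv
\begin{cases}
\dfrac{m-n}{m}+\dfrac{1}{n\binom mn} & r=1,\\[3ex]
1-\dfrac{n-1}{m}\cdot\dfrac{rn}{rn-1} & r\ge2.
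\end{cases}\label{eq:v}
\end{equation}
Theorem \ref{thm:exact} shows that, when $d\ge3$, success probability $p$ requires exactly $\binom md-\binom nd$ queries, where $n$ is the largest integer with $v(m,n)\ge p$. When $d=2$ it requires this number or one fewer, and both cases occur. In particular, for fixed $d$ and large $m$, a fraction $\delta$ of the possible queries buys success probability $1-(1-\delta)^{1/d}+o(1)$. The earlier bounds placed this limit anywhere between $0$ and $\delta$.

Third, we allow any query size. Theorem \ref{thm:general} shows that it is asymptotically optimal to draw about $pm$ candidates at random and compute their scores as cheaply as possible. Proposition \ref{prop:limit} evaluates the cost of doing so for fixed $t$ by a linear program with $t$ variables.

\paragraph*{Practical context}

Small queries are the working format of several tools for collecting opinions. The wiki surveys of \citet{SL}, for example, show respondents two ideas at a time and score each idea by its chance of beating a random rival, which is a Borda score. The number of pairs grows quadratically with the number of ideas, so the designer must decide which pairs to leave out. Our model grants her an exact answer to every question that she asks. Its impossibility results therefore apply as well when answers are estimated from samples of voters.

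\paragraph*{Roadmap}

Section \ref{sec:example} works through a four-candidate election. Section \ref{sec:model} presents the model and Section \ref{sec:lit} reviews earlier work. Sections \ref{sec:reveal}, \ref{sec:minimal}, and \ref{sec:larger} contain the three groups of results, and Section \ref{sec:conclusion} discusses what remains. Appendices \ref{app:reveal}--\ref{app:larger} contain the proofs. Appendix \ref{app:exception} shows that the one-query qualification for the Borda count is needed.

\section{Motivating example}\label{sec:example}

Four candidates $A,B,C,D$ compete under the Borda count. A query about a pair returns its majority margin, and the winner is the candidate whose three margins have the largest sum. We call that sum the candidate's net score. The analyst can afford five of the six queries.

She divides the candidates at random into two pairs, say $\{A,B\}$ and $\{C,D\}$, and first asks the four questions that cross the division. Suppose that the answers are those of Table \ref{tab:margins}.

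\begin{table}[h!]
\centering
\caption{Margin of row over column, in percentage points}\label{tab:margins}
\begin{tabular}{c|rr}
 & $C$ & $D$\\ \hline
$A$ & $6$ & $-2$\\
$B$ & $-4$ & $2$
\end{tabular}
\end{table}

No individual net score is yet known. The margin within a pair cancels from the pair's total, however, so the net scores of $A$ and $B$ sum to $2$ and those of $C$ and $D$ sum to $-2$. The analyst spends her last query on the pair with the larger total and names its higher-scoring member.

If she is wrong, then a winner belongs to the pair with the weakly smaller total, while the other pair contains no winner. That winner's partner must then be strictly worse than every other candidate, an event with probability at most $1/3$. She therefore succeeds with probability at least $2/3$ in every electorate.

This argument suggests which electorates are hardest: those in which a group's total is dominated by its worst member. We show that no procedure can guarantee more than $2/3$ against them. Table \ref{tab:four} lists the optimal guarantees for all budgets, as implied by Theorem \ref{thm:exact}.

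\begin{table}[h!]
\centering
\caption{Borda count with four candidates and pairwise queries}\label{tab:four}
\begin{tabular}{l|ccccccc}
Number of queries & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
Upper bound (\ref{eq:old}) & $1/4$ & $5/12$ & $7/12$ & $3/4$ & $5/6$ & $11/12$ & $1$\\
Optimal guarantee & $1/4$ & $1/4$ & $1/4$ & $1/3$ & $1/3$ & $2/3$ & $1$
\end{tabular}
\end{table}

\section{Model}\label{sec:model}

A $j$-set is a set with $j$ elements, $[N]\equiv\{1,\dots,N\}$, and $\binom nd=0$ when $0\le n<d$. The distance between two probability distributions is their total variation distance.

\paragraph{Candidates, profiles, and scores}

The set $\mathcal C$ contains $m\ge3$ candidates. A \emph{profile} $\mu$ is a probability distribution on the strict rankings of $\mathcal C$. A scoring rule is a nonconstant vector $\alpha\in\mathbb R^m$. The \emph{score} $s_c(\mu)$ of candidate $c$ is the expectation of $\alpha_j$, where $j$ is the position of $c$ in a ranking drawn from $\mu$. A \emph{winner} is any candidate with the highest score.

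There is a unique polynomial of degree less than $m$ that takes the value $\alpha_j$ at each $j\in[m]$. The \emph{order} $d$ of the rule is one more than its degree, so $2\le d\le m$. The rules of order $2$ are the Borda count and its affine transforms.

\paragraph{Queries}

A \emph{query} is a $t$-set $Q\subset\mathcal C$. Its \emph{answer} is the distribution on rankings of $Q$ induced by $\mu$. Smaller queries can always be enlarged, so we ignore them. Scores and answers are linear in $\mu$, and we extend both to signed measures. We assume throughout that $d\le t\le m$. The proof of Proposition \ref{prop:blocks} confirms that $d$ is the least query size with which winners can be computed, which \citet{HHT} denote by $t^*$.

\paragraph{The analyst's problem}

An algorithm with \emph{budget} $q$ makes at most $q$ queries on every run and then names a candidate. Its choices may depend on earlier answers and on its own randomness. It \emph{guarantees} $p$ if it names a winner with probability at least $p$ under every profile. Let $V(q)$ be the supremum of the guarantees available with budget $q$. The \emph{randomized query complexity} $R(p)$ is the least budget with which $p$ can be guaranteed. We suppress the dependence of both on $m$, $t$, and $\alpha$.

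\section{Related literature}\label{sec:lit}

The model and the problem are due to \citet{HHT}. Building on positive results of \citet{BS}, they characterize the scoring rules that queries of a given size can compute. Their Theorem 4 shows that the deterministic complexity is the least number of $t$-sets that cover all $d$-sets, and it establishes (\ref{eq:old}). Their Theorem 5 shows that $V(1)=1/3$ and $V(2)=1/2$ for the Borda count with $m=3$ and $t=2$. These values are $v(3,3)$ and $v(3,2)$. We know of no later improvement. The signed measures in our Proposition \ref{prop:blocks} are a variant of the parity construction in their Lemma 1.

Other work measures the cost of elicitation differently. \citet{CS} count bits of communication, \citet{HKPTW} count queries about approval of small sets of candidates, and \citet{SY} study competitive ratios when voters reveal their rankings from the top down. For unweighted tournaments, \citet{MPS} show that finding a vertex of maximum out-degree with bounded error takes a constant fraction of all edge queries. Our concern is the entire tradeoff between budget and success probability.

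Several of our tools are borrowed. For the Borda count, our use of flows is the decomposition of majority margins into a cyclic part and a score part, as in \citet{Zwicker}. The use of Ramsey's theorem to make numerical information no better than ordinal information goes back to \citet{MSM}, and \citet{GST} give a quantitative treatment for online problems. We analyze our algorithm with the cycle method of \citet{Katona}, and we round fractional covers with a theorem of \citet{Kahn}. What is new is the reduction of the voting problem to a game about the worst members of blocks, the solution of that game, and the matching algorithms.

\section{What queries reveal}\label{sec:reveal}

A family of queries \emph{covers} a set of candidates if one of its members contains that set. The information in the family is governed by the $d$-sets that it fails to cover.

\begin{defn}
The \emph{blocks} of a family of queries are the connected components of the graph on $\mathcal C$ that joins two candidates whenever some uncovered $d$-set contains both.
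\end{defn}

The empty family has the single block $\mathcal C$, and further queries refine the partition into blocks. A candidate forms a block alone exactly when every $d$-set that contains the candidate is covered.

\begin{prop}\label{prop:blocks}
Fix a family of queries.
\begin{enumerate}
\item[(i)] Its answers determine the total score of each block.
\item[(ii)] If $x\in\mathbb R^{\mathcal C}$ sums to zero on each block, then some signed measure of total mass zero has score vector $x$ and gives the answer zero to every query in the family.
\end{enumerate}
\end{prop}

Part (ii) says that score can be moved within a block without detection. It does not by itself bound a randomized algorithm, because the answers may still carry statistical evidence about the winner. The following game describes the evidence that remains when the profile is drawn adversarially.

\begin{defn}
In the \emph{ordinal game}, each candidate $c$ has a hidden handicap $X_c$. The handicaps are independent and uniform on $(0,1)$, and the winner is the candidate with the smallest one. Write $M_B\equiv\max_{c\in B}X_c$. After each query, the analyst is told only how the current blocks $B$ are ordered by $M_B$. Her highest probability of naming the winner with budget $q$ is $W(q)$.
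\end{defn}

\begin{prop}\label{prop:ordinal}
For every scoring rule, query size, and budget, $V(q)\le W(q)$.
\end{prop}

The proof removes information in three steps. A large random perturbation that changes no score hides everything but block totals. Widely separated scores make each total reflect only the worst member of its block. Ramsey's theorem then supplies scales on which the algorithm makes no use of magnitudes.

\section{Queries of minimal size}\label{sec:minimal}

In this section $t=d$, so each query covers one $d$-set. Given $n$ with $d\le n\le m$, the following algorithm queries every $d$-set except those inside one group of $n$ candidates. Let $r\equiv\lfloor m/n\rfloor$.

If $r=1$, draw a group of $n$ candidates uniformly at random and query every $d$-set not contained in it. Name the best candidate outside the group if that candidate's score is at least the group's average. Otherwise, or if $n=m$, name a uniformly random member of the group.

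If $r\ge2$, draw $r$ disjoint groups of $n$ candidates uniformly at random and query every $d$-set not contained in a group. Discard a group with the smallest total score. Query the $d$-sets inside the other groups, and name the best candidate outside the discarded group.

Proposition \ref{prop:blocks} ensures that the required scores and totals are known when they are needed.

\begin{prop}\label{prop:algorithm}
This algorithm makes $\binom md-\binom nd$ queries and guarantees $v(m,n)$.
\end{prop}

The analyst has many other options. She could leave several smaller blocks unresolved, and she could decide on their sizes after seeing which parts of the field look weak. Our main result is that these options are useless outside one family of budgets.

\begin{defn}
The \emph{index} of a budget $0\le q<\binom md$ is the least $n$ with $\binom nd\ge\binom md-q$. The budget is \emph{exceptional} if $d=2$, $n\ge3$, and $\binom m2-q=\binom{n-1}2+1$.
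\end{defn}

\begin{thm}\label{thm:exact}
Let $t=d$, and let $q<\binom md$ be a budget with index $n$.
\begin{enumerate}
\item[(i)] If $q$ is not exceptional, then $V(q)=v(m,n)$.
\item[(ii)] If $q$ is exceptional, then $v(m,n)\le V(q)\le\max\{\frac1m,\frac{m-n}{m-1}\}$.
\item[(iii)] For $1/m<p\le1$, let $n_p$ be the largest integer in $[m]$ with $v(m,n_p)\ge p$, and let $q_p\equiv\binom md-\binom{n_p}d$. Then $R(p)=q_p$ if $d\ge3$, and $R(p)\in\{q_p-1,q_p\}$ if $d=2$.
\end{enumerate}
\end{thm}

The optimal guarantee thus rises in about $m$ steps, between which additional queries have no value. If $d$ is fixed, $m\to\infty$, and $q/\binom md\to\delta$, then $n/m\to(1-\delta)^{1/d}$ and
\[
V(q)\to1-(1-\delta)^{1/d}.
\]
For example, half of the pairwise margins yield the Borda winner with probability about $0.293$, and an even chance requires three quarters of them.

\section{Larger queries}\label{sec:larger}

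When $t>d$, the analyst also faces the design problem of packing $d$-sets into queries. Already at $p=1$ the answer is a classical covering number, for which no general formula is known. We therefore state the result in terms of a quantity of the same kind.

\begin{defn}
For $k\in[m]$, let $\cov(k)$ be the least number of $t$-sets that cover every $d$-set meeting a fixed set of $k$ candidates. For $k\le0$, let $\cov(k)\equiv0$.
\end{defn}

\begin{thm}\label{thm:general}
For every $\varepsilon\in(0,1)$ there is an $m_0$ such that, for all $m\ge m_0$, all scoring rules, all query sizes $t\ge d$, and all $p\in(0,1]$,
\[
(1-\varepsilon)\cov\big(\lfloor(p-\varepsilon)m\rfloor\big)\le R(p)\le\cov\big(\lceil pm\rceil\big).
\]
\end{thm}

The threshold $m_0$ depends only on $\varepsilon$, so $d$ and $t$ may grow with $m$. The upper bound is attained by a nonadaptive algorithm. When $d$ and $t$ are fixed, the two bounds can be evaluated.

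\begin{prop}\label{prop:limit}
Fix $2\le d\le t$ and $p\in(0,1)$. For any sequence of rules of order $d$, the ratio $R(p)/\binom md$ converges as $m\to\infty$ to the minimum $L(p)$ of $x_1+\dots+x_t$ over $x\in\mathbb R^t_+$ subject to
\begin{equation}
\sum_{j=1}^t x_j\binom ji\binom{t-j}{d-i}\ge\binom di p^i(1-p)^{d-i}\qquad(i=1,\dots,d).\label{eq:lp}
\end{equation}
\end{prop}

For the Borda count with queries of size three, $L(p)=p(1-p)$ when $p\le1/2$ and $L(p)=p(2-p)/3$ when $p\ge1/2$. Below $1/2$, the analyst cannot avoid paying for some comparisons that she does not need.

\section{Discussion and conclusions}\label{sec:conclusion}

An analyst who skips queries learns the total scores of blocks of candidates, and in the hardest electorates a total tells her only about a block's worst member. That information is of some use in choosing which candidates to ignore, and formula (\ref{eq:v}) measures its value. To first order, however, her chance of naming the winner is the fraction of candidates whose scores she can afford to compute.

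Our answer is less than exact in two places. For rules of order $2$, we do not determine $V$ at every exceptional budget, which leaves $R(p)$ uncertain by one query. For $t>d$, our result is asymptotic. An exact numerical answer there would include the values of all covering numbers.

The hard profiles are rational, so they arise from finite electorates, but their margins of victory are extremely small. It would be interesting to know how the tradeoff improves when the winner is promised a substantial lead.

\appendix

\section{Technical material, Section \ref{sec:reveal}}\label{app:reveal}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
(i) As polynomials in $j$, the functions $\binom{m-j}i$ with $0\le i<d$ span the polynomials of degree less than $d$. Hence $\alpha_j=\sum_{i<d}\beta_i\binom{m-j}i$ for some constants $\beta_i$. The candidate in position $j$ is ranked first in exactly $\binom{m-j}i$ sets of size $i+1$. For each block $B$, it follows that
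\[
\sum_{c\in B}s_c(\mu)=\sum_{1\le|S|\le d}\beta_{|S|-1}\,\mu(\text{the first member of $S$ lies in $B$}).
\]
The probability on the right is $1$ if $S\subset B$ and $0$ if $S\cap B=\emptyset$. Otherwise, any $d$-set that contains $S$ meets two blocks and is therefore covered, so the probability can be read from an answer.

(ii) Number the candidates. An \emph{arc} is a triple $e=(S,a,b)$, where $S$ is a $d$-set and $a,b$ are distinct members of $S$. For $T\subset S\setminus\{a,b\}$, let $\sigma_T$ be the ranking that lists $T$, then $a$, then $b$, then the rest of $S$, and then $\mathcal C\setminus S$, with each set in increasing order. Let $\sigma_T'$ be the same ranking with $a$ and $b$ exchanged. Writing $[\sigma]$ for the unit mass at $\sigma$, define
\[
z_e\equiv\sum_{T\subset S\setminus\{a,b\}}(-1)^{|T|}\big([\sigma_T]-[\sigma'_T]\big).
\]
This measure has total mass zero, and its restriction to any set $Q\not\supset S$ vanishes. Indeed, if $Q$ omits $a$ or $b$, then $\sigma_T$ and $\sigma_T'$ agree on $Q$. If $Q$ omits another $c\in S$, then the terms for $T$ and $T\cup\{c\}$ cancel for each $T\not\ni c$.

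Under $z_e$, candidate $a$ has score
\[
\gamma\equiv\sum_{j=0}^{d-2}(-1)^j\binom{d-2}j(\alpha_{j+1}-\alpha_{j+2}),
\]
candidate $b$ has score $-\gamma$, and all others have score zero. Up to sign, $\gamma$ is the $(d-1)$th difference of a polynomial of degree $d-1$, so $\gamma\ne0$.

A \emph{flow} $f$ assigns a number $f_e$ to each arc. Put
\[
z(f)\equiv\sum_ef_ez_e,\qquad\partial f\equiv\sum_{e=(S,a,b)}f_e(\mathbf 1_a-\mathbf 1_b).
\]
The score vector of $z(f)$ is $\gamma\,\partial f$. Call an arc $(S,a,b)$ uncovered if $S$ is uncovered. Each block is connected by uncovered arcs. Routing along a spanning tree of each block gives a flow $g$, supported on uncovered arcs, with $\partial g=x$. The measure $z(g)/\gamma$ has the required properties. We note for later use that $g$ is integral when $x$ is integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ordinal}]
Fix an algorithm that guarantees $p$. We may assume that it makes exactly $q$ queries, with repetitions allowed. A \emph{record} is a sequence $h=(Q_1,\dots,Q_j,o)$ with $0\le j\le q$, where $o$ is a query if $j<q$ and a candidate if $j=q$. The \emph{blocks of $h$} are those of $\{Q_1,\dots,Q_j\}$. The probability that the algorithm's first $j+1$ moves are $h$ depends on the profile only through the answers to $Q_1,\dots,Q_j$. Let $H$ be the number of records.

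Fix $\varepsilon\in(0,1)$ and an integer $\lambda\ge4m/\varepsilon$. By Ramsey's theorem there is an $N$ such that, whenever the $m$-subsets of $[N]$ are colored with $(\lfloor1/\varepsilon\rfloor+1)^{Hm!}$ colors, some set of $m^2$ elements has all of its $m$-subsets in one color.

\emph{Step 1: hiding everything but block totals.} For each $D\in[2\lambda^N]^{\mathcal C}$, choose an integral flow $f^D$ with
\[
(\partial f^D)_c=\sum_{b\in\mathcal C}D_b-mD_c .
\]
Such a flow exists because the right-hand side sums to zero over $c$. Choose a basis of the lattice of integral flows $\zeta$ with $\partial\zeta=0$. Let $\omega$ be a combination of the basis vectors with independent coefficients uniform on $[\Lambda]$. For each fixed $\zeta$ in the lattice, the distance between the laws of $\omega$ and $\omega+\zeta$ tends to zero as $\Lambda\to\infty$.

Suppose that $D$ and $D'$ have the same sum on each block of some family of queries. Then $\partial(f^D-f^{D'})=m(D'-D)$ sums to zero on each block. By the preceding proof, $f^D-f^{D'}=g+\zeta$, where $g$ is supported on uncovered arcs and $\zeta$ lies in the lattice. The family therefore receives the same answers from $z(f^D+\omega)$ as from $z(f^{D'}+\omega+\zeta)$. There are finitely many choices of $D$, $D'$, and the family. We can thus fix $\Lambda$ so that, in every such case, the laws of the answers from $z(f^D+\omega)$ and $z(f^{D'}+\omega)$ are within distance $\varepsilon$.

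Choose a rational $\eta$ with $\eta\gamma>0$ and so small in absolute value that
\[
\mu^{D,\omega}\equiv\text{uniform distribution}+\eta\,z(f^D+\omega)
\]
is a profile for all $D$ and $\omega$. Its winners are the candidates that minimize $D_c$. If $D$ and $D'$ have the same sums on the blocks of a record $h$, then the probabilities of $h$ under $\mu^{D,\omega}$ and $\mu^{D',\omega}$, averaged over $\omega$, differ by at most $\varepsilon$.

\emph{Step 2: hiding all but the worst member of each block.} Given an injection $\iota:\mathcal C\to[N]$, draw the $D_c$ independently, with $D_c$ uniform on $\{\lambda^{\iota(c)}+1,\dots,2\lambda^{\iota(c)}\}$. The unique winner is then the candidate that minimizes $\iota$. Let $F_h(\iota)$ be the probability of record $h$, averaged over $D$ and $\omega$.

If $i$ is the maximum of $\iota$ on a block $B$, the other members of $B$ contribute at most $2|B|\lambda^{i-1}$ to $\sum_{c\in B}D_c$. The law of that sum is thus within $2|B|/\lambda$ of the uniform law on $\{\lambda^i+1,\dots,2\lambda^i\}$. Sums over different blocks are independent. Hence, if $\iota$ and $\iota'$ have the same maximum on each block of $h$, their vectors of block sums can be coupled to agree with probability at least $1-4m/\lambda\ge1-\varepsilon$. By Step 1,
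\begin{equation}
|F_h(\iota)-F_h(\iota')|\le2\varepsilon.\label{eq:close}
\end{equation}

\emph{Step 3: hiding magnitudes.} An injection is determined by its image and by its \emph{pattern}, the ordering $\pi$ that it induces on $\mathcal C$. Color each $m$-subset of $[N]$ by the list of numbers $\lfloor F_h(\iota)/\varepsilon\rfloor$, where $\iota$ has that image and the list is indexed by records and patterns. Let $Y$ be a monochromatic set of size $m^2$. Fix an $m$-subset of $Y$, and let $G_h(\pi)$ be the value of $F_h$ at the injection with that image and pattern $\pi$. Every injection $\iota$ into $Y$ with pattern $\pi$ satisfies $|F_h(\iota)-G_h(\pi)|\le\varepsilon$.

Suppose that $\pi$ and $\pi'$ order the blocks of $h$ in the same way by their last members. For each of the two patterns, send the last member of the $i$th block to the $(im)$th element of $Y$. There are $m-1$ unused elements of $Y$ immediately before each of these elements, so the assignment extends to an injection into $Y$ with the given pattern. The two injections have the same maximum on each block. By (\ref{eq:close}), $|G_h(\pi)-G_h(\pi')|\le4\varepsilon$.

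\emph{Step 4: passing to the limit.} Let $\varepsilon\to0$ along a sequence on which the finitely many numbers $G_h(\pi)$ converge, and keep the same notation for the limits. They have three properties:
\begin{enumerate}
\item[(a)] For each $\pi$, they are the probabilities of the initial segments of a random sequence of $q$ queries followed by a candidate.
\item[(b)] That candidate is first in $\pi$ with probability at least $p$.
\item[(c)] $G_h(\pi)$ depends on $\pi$ only through the order of the blocks of $h$ by their last members.
\end{enumerate}
In the ordinal game, let $\pi$ order the candidates by increasing handicap. After queries $Q_1,\dots,Q_j$, choose the next move $o$ with probability proportional to $G_{(Q_1,\dots,Q_j,o)}(\pi)$. This strategy is feasible by (c). By (a) it produces each record $h$ with probability $G_h(\pi)$, and by (b) it succeeds with probability at least $p$.
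\end{proof}

\section{Technical material, Section \ref{sec:minimal}}\label{app:minimal}

\begin{proof}[Proof of Proposition \ref{prop:algorithm}]
The number of queries is immediate. Fix a profile, order the candidates by score with ties broken arbitrarily, and let $c^*$ be the first.

Suppose that $r=1$. The case $n=m$ is clear, so let $n<m$. With probability $(m-n)/m$, candidate $c^*$ lies outside the group, and the algorithm succeeds. With probability $1/\binom mn$, the group consists of the first $n$ candidates. In that event, either the algorithm names a random member of the group, and succeeds with probability at least $1/n$, or the best outsider ties with every member of the group and is a winner. The two events are disjoint, so the algorithm guarantees $v(m,n)$.

Suppose that $r\ge2$. The algorithm fails only if every winner is in the discarded group. With probability $rn/m$, the union of the groups contains $c^*$. Condition on such a union. We can generate the groups by placing its other members in uniformly random order on the cycle $\mathbb Z/(rn-1)$ and drawing a uniform shift $i$. The group of $c^*$ is $\{c^*\}\cup S_i$, where $S_i\equiv\{i+1,\dots,i+n-1\}$, and the other groups are
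\[
\{i+ln,\dots,i+ln+n-1\}\qquad(l=1,\dots,r-1).
\]
The $l$th of these properly contains both $S_{i+ln}$ and $S_{i+ln-1}=S_{i-(r-l)n}$.

Fix the placement, and write $g(S)\equiv\sum_{c\in S}(s_{c^*}-s_c)$. Call a shift \emph{bad} if the group of $c^*$ has a smallest total and no other group contains a winner. Failure requires a bad shift. If $i$ is bad, then $g(S_i)$ is at least the value of $g$ on any other group, and every member of such a group contributes a positive amount. Therefore
\[
g(S_i)>g(S_{i\pm ln})\qquad(l=1,\dots,r-1).
\]
It follows that no two bad shifts differ by $ln$ with $1\le l\le r-1$. The sets $\{i,i+n,\dots,i+(r-1)n\}$ for bad $i$ are thus disjoint. Each has $r$ elements, because $n$ is invertible modulo $rn-1$. Hence there are at most $\lfloor(rn-1)/r\rfloor=n-1$ bad shifts, and the probability of failure is at most $\frac{rn}m\cdot\frac{n-1}{rn-1}$.
\end{proof}

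For the upper bound we work directly with partitions. A \emph{splitting strategy} starts from the single block $\mathcal C$ and repeatedly splits a block in two, until it stops and names a candidate. After each split it learns how the current blocks are ordered by $M_B$. It may randomize and adapt. Every strategy in the ordinal game can be carried out in this way, with the same final partition.

The current order determines all earlier observations. Consequently, given the history, the handicaps are distributed as independent uniform variables conditioned on the current order. In particular, their conditional law is invariant under permutations within a block. For a nonempty set $A$, put
\[
w(A)\equiv\frac1m\,\E\big[1/M_A\mid\text{history}\big].
\]

\begin{lem}\label{lem:posterior}
Suppose that the current blocks satisfy $M_{B_1}<\dots<M_{B_k}$. Let $n_j\equiv|B_j|$, $N_j\equiv n_1+\dots+n_j$, $w_j\equiv w(B_j)$, and $w_{k+1}\equiv1/m$. Then
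\begin{equation}
w_j=\frac1m\prod_{i=j}^k\frac{N_i}{N_i-1},\label{eq:w}
\end{equation}
where $w_1=\infty$ if $n_1=1$. The best guess succeeds with conditional probability $w_2$ and fails with conditional probability
\begin{equation}
\Phi\equiv\sum_{j=1}^k(n_j-1)\,w_{\max\{j,2\}}.\label{eq:failure}
\end{equation}
Moreover, $w_2\le(k-1)/(m-1)$ if $k\ge2$.
\end{lem}

\begin{proof}
The block maxima have joint density proportional to $\prod_iy_i^{n_i-1}$ on $0<y_1<\dots<y_k<1$. With $y_{k+1}\equiv1$, a change of variables shows that the ratios $y_i/y_{i+1}$ are independent with densities $N_iy^{N_i-1}$ on $(0,1)$. This gives (\ref{eq:w}).

For a fixed partition, the prior probability of the displayed order is $\prod_in_i/N_i$. Given that $c\in B_j$ is the winner, the other candidates are in uniformly random order. If $n_j\ge2$, the probability of the displayed order is then the same product with $n_j$ reduced by one. If $n_j=1$, it is zero for $j\ge2$ and $\prod_{i\ge2}n_i/(N_i-1)$ for $j=1$. By Bayes' rule, each member of $B_1$ is the winner with probability $w_2$, and each member of $B_j$ with $j\ge2$ is the winner with probability $(1-1/n_j)w_j\le w_2$. These probabilities sum to one, so $1-w_2=\Phi$. The last claim follows from (\ref{eq:w}), because $N_i\ge i$ and $N_k=m$.
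\end{proof}

The next inequality will show that several small unresolved blocks cost at least as much as one large block.

\begin{lem}\label{lem:inequality}
Let $n\ge2$ and $n\le b\le2n-1$. Let $(c_i)$ and $(a_i)$ be finite lists of integers in $[n-1]$ such that $\sum_ia_i\le n-1$ and
\[
\sum_i\binom{c_i}2+\sum_i\binom{a_i}2\ge\binom{n-1}2+2.
\]
Then
\[
\sum_i(c_i-1)+(b-1)\sum_i\frac{a_i-1}{2n-1-a_i}\ge n\Big(1-\frac1b\Big).
\]
\end{lem}

\begin{proof}
Put
\[
I\equiv\sum_i\binom{c_i}2,\qquad O\equiv\sum_i\binom{a_i}2,\qquad Z\equiv\sum_i\frac{a_i-1}{2n-1-a_i},\qquad j\equiv n-\sum_i(c_i-1).
\]
We must show that $(b-1)Z+n/b\ge j$, which is clear if $j\le0$. The function $\psi(x)\equiv\binom{x+1}2$ is convex and superadditive on the nonnegative integers, so $I\le\psi(n-j)$. Because $O\le\binom{n-1}2$, we have $I\ge2$ and hence $j\le n-2$.

Suppose that $j=1$. Some $x=c_i-1$ satisfies $1\le x\le n-2$, so
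\[
I\le\psi(x)+\psi(n-1-x)\le\psi(1)+\psi(n-2)=\binom{n-1}2+1.
\]
Thus some $a_i\ge2$, and $Z\ge1/(2n-3)$. Both $(b-1)Z$ and $n/b$ then exceed $1/2$.

For $2\le j\le n-2$, we claim that $Z\ge(j-1)/(n-1)$. If $j=2$, then $I\le\binom{n-1}2$ and $O\ge2$. Hence $\sum_i(a_i-1)\ge2$ and $Z\ge2/(2n-3)$. If $3\le j\le n-2$, then
\begin{align*}
2O&\ge(n-1)(n-2)+4-(n-j+1)(n-j)\\
&=(j-1)n+(j-3)(n-j-2)\ \ge\ (j-1)n.
\end{align*}
Every integer $a$ satisfies $a(2n-1-a)\le n(n-1)$, so $Z\ge2O/(n(n-1))$. This proves the claim.

Finally, $(b-1)/(n-1)\ge b/n\ge1$, and therefore
\[
(b-1)Z+\frac nb\ge(j-2)\frac bn+\Big(\frac bn+\frac nb\Big)\ge j.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:game}
Let $2\le n\le m$. Suppose that the final partition of a splitting strategy always has a block of size at least $n$ or satisfies
\begin{equation}
\sum_j\binom{n_j}2\ge\binom{n-1}2+2.\label{eq:pairs}
\end{equation}
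Then the strategy succeeds with probability at most $v(m,n)$.
\end{lem}

\begin{proof}
Further information cannot hurt. We may thus assume that, if the strategy would stop with a block of size at least $n$, it continues until the partition consists of one block of size $n$ and singletons. We may also assume that it makes the best guess. Let $r\equiv\lfloor m/n\rfloor$. We construct a martingale and compare its final value with $\Phi$.

\emph{Step 1: labels.} At each stage, every candidate is labeled as \emph{core}, as \emph{spare}, or as a member of one of several disjoint \emph{pools}. The labels are determined by the history. Initially $rn$ candidates are core, the others are spare, and there are no pools. We maintain the property that each block $B$ is of at least one of two types:
\begin{enumerate}
\item[(I)] exactly $n\lfloor|B|/n\rfloor$ members of $B$ are core, and the rest are spare;
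\item[(II)] at least $n\lfloor|B|/n\rfloor$ members of $B$ are core, and none is spare.
\end{enumerate}
Once the strategy has chosen to split $B$ into $B'$ and $B''$, and before it sees the outcome, we make two updates.

First, suppose that $B$ has type (I) and $\lfloor|B'|/n\rfloor+\lfloor|B''|/n\rfloor<\lfloor|B|/n\rfloor$. The two sides then differ by one. In this case we form a new pool from $n$ core members of $B$ and all of its spare members. Afterwards $B$ has no spare members and $n(\lfloor|B'|/n\rfloor+\lfloor|B''|/n\rfloor)$ core members.

Second, we permute the labels within $B$ so that $B'$ and $B''$ each have one of the two types. If $B$ had type (I) and no pool was formed, both can be given type (I). In all other cases, both can be given type (II).

At every stage, the number of core candidates plus $n$ times the number of pools equals $rn$.

\emph{Step 2: the martingale.} For independent uniform variables $U_1,\dots,U_l$ with $l\ge n$, the vector $(U_i/\max_{j\le l}U_j)_{i\le l}$ is independent of $\max_{j\le l}U_j$. In particular, the ratio $\max_{i\le n}U_i/\max_{i\le l}U_i$ is independent of its denominator. For each pool $P$, let $\xi_P$ have the law of this ratio with $l=|P|$, independently of everything else. Since $\E[1/\max_{i\le l}U_i]=l/(l-1)$,
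\begin{equation}
\E[1/\xi_P]=\frac n{n-1}\Big(1-\frac1{|P|}\Big).\label{eq:xi}
\end{equation}
With empty maxima equal to zero, define
\[
M^*\equiv\max\Big\{M_{\text{core}},\ \max_P\xi_PM_P\Big\},\qquad\Psi\equiv\frac{n-1}m\,\E\big[1/M^*\mid\text{history}\big].
\]

Forming a pool does not change $\Psi$. To see this, let $S$ be the $n$ core candidates that enter the new pool $P$. Because $P$ lies in one block, the current order is a function of $M_P$ and the handicaps outside $P$. Given the history, $M_S/M_P$ is therefore independent of those variables and has the law of $\xi_P$. Replacing $M_S$ by $\xi_PM_P$ leaves the conditional law of $M^*$ unchanged.

Permuting labels within a block does not change $\Psi$ either, by the invariance of the conditional law of the handicaps. Observing the outcome of a split preserves its expectation. There are at most $m-1$ splits, so the final value of $\Psi$ satisfies
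\begin{equation}
\E[\Psi]=\frac{n-1}m\cdot\frac{rn}{rn-1}.\label{eq:mean}
\end{equation}

\emph{Step 3: a bound on the final value.} Let $K$ be the final set of candidates who are not spare. Write $|K|=(r-1)n+b$, so that $n\le b\le2n-1$. The pools have absorbed $b-n$ spare candidates in total, so each pool has at most $b$ members. The member of $K$ with the largest handicap is either core, in which case $M^*\ge M_K$, or in a pool $P$, in which case $M^*\ge\xi_PM_K$. Conditioning on the handicaps and using (\ref{eq:xi}), together with $\frac n{n-1}(1-\frac1b)\ge1$, we obtain
\begin{equation}
\Psi\le n\Big(1-\frac1b\Big)w(K).\label{eq:psi}
\end{equation}

\emph{Step 4: final partitions in which all blocks have fewer than $n$ members.} We show that $\Phi\ge\Psi$. Every block is now entirely spare or contained in $K$. Since $|K|\ge n$, the set $K$ is a union of at least two blocks. Let $\ell\ge2$ be the largest index of a block in $K$. Then $w(K)=w_\ell$ and $N_\ell\ge|K|$, and $w_{\max\{j,2\}}\ge w_\ell$ for all $j\le\ell$.

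The spare blocks have total size $m-|K|\le2n-1-b\le n-1$. Consider a spare block $B_j$ of size $a$, and note that $2n-1-a\ge b$. If $j>\ell$, then $N_\ell,\dots,N_{j-1}$ are distinct integers between $|K|$ and $m-a$. By (\ref{eq:w}),
\[
\frac{w_\ell}{w_j}\le\prod_{N=|K|}^{m-a}\frac N{N-1}=\frac{m-a}{|K|-1}\le\frac{(r-1)n+2n-1-a}{(r-1)n+b-1}\le\frac{2n-1-a}{b-1}.
\]
Hence $w_{\max\{j,2\}}\ge w_\ell(b-1)/(2n-1-a)$. The same bound holds if $j<\ell$, because the factor multiplying $w_\ell$ is less than one.

Let $(c_i)$ list the sizes of the blocks in $K$, and let $(a_i)$ list the sizes of the spare blocks. By (\ref{eq:pairs}), Lemma \ref{lem:inequality} applies. Together with (\ref{eq:failure}) and (\ref{eq:psi}), it gives
\[
\Phi\ge w_\ell\left(\sum_i(c_i-1)+(b-1)\sum_i\frac{a_i-1}{2n-1-a_i}\right)\ge n\Big(1-\frac1b\Big)w(K)\ge\Psi.
\]

\emph{Step 5: final partitions with a block $A$ of size $n$.} Under either type, every member of $A$ is core, so $\Psi\le(n-1)w(A)$. If $A\ne B_1$, then $\Phi=(n-1)w(A)\ge\Psi$. If $A=B_1$, then (\ref{eq:w}) gives $w_1=1/(n-1)$ and $w_2=1/n$, so that $\Phi=1-1/n$ and $\Psi\le1$. Let $\mathcal A$ be the event that the strategy ends in this last situation. We have shown that $\Phi\ge\Psi$ outside $\mathcal A$.

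Suppose that $r\ge2$. Then $M_K$ is at least the $(2n)$th smallest handicap. That order statistic is independent of the ordering of the candidates, and hence of the history, and its reciprocal has mean $m/(2n-1)$. Thus $w(K)\le1/(2n-1)$. By (\ref{eq:psi}) and $b\le2n-1$,
\[
\Psi\le\frac{2n(n-1)}{(2n-1)^2}<\frac12\le1-\frac1n.
\]
So $\Phi\ge\Psi$ on $\mathcal A$ as well, and (\ref{eq:mean}) gives $1-\E[\Phi]\le v(m,n)$.

Suppose that $r=1$. As long as there is no pool, let $\Theta$ be the conditional probability that the core candidates have the $n$ smallest handicaps. Once a pool is formed, let $\Theta\equiv0$. Permuting labels does not change $\Theta$, so $\Theta$ is a nonnegative supermartingale with initial value $1/\binom mn$. On $\mathcal A$, there is no pool, the core is $A$, and $\Theta=1$. Hence $\Pr(\mathcal A)\le1/\binom mn$. Since $\Phi\ge\Psi-\mathbf 1_{\mathcal A}/n$, equation (\ref{eq:mean}) gives
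\[
1-\E[\Phi]\le1-\frac nm+\frac1{n\binom mn}=v(m,n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The index satisfies $d\le n\le m$ and $q\ge\binom md-\binom nd$, so Proposition \ref{prop:algorithm} gives $V(q)\ge v(m,n)$. By Proposition \ref{prop:ordinal}, it suffices to prove the upper bounds for $W(q)$. Every uncovered $d$-set lies within a block, so the final block sizes satisfy
\begin{equation}
\sum_j\binom{n_j}d\ge\binom md-q>\binom{n-1}d.\label{eq:budget}
\end{equation}

(i) We check the hypothesis of Lemma \ref{lem:game}. Suppose that all blocks have size less than $n$. By (\ref{eq:budget}), some block has size at least $d$, so $n\ge d+1$. If $d=2$, then (\ref{eq:pairs}) holds because $q$ is not exceptional.

Let $d\ge3$. If some block has size $n-1$, then another has size at least $d$, and (\ref{eq:pairs}) follows. Otherwise all blocks have size at most $n-2$, and $n\ge d+2\ge5$. Applying the identity $\binom ad\binom d2=\binom a2\binom{a-2}{d-2}$, valid for $a\ge2$, to (\ref{eq:budget}) yields
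\[
\sum_j\binom{n_j}2>\binom{n-1}2\frac{\binom{n-3}{d-2}}{\binom{n-4}{d-2}}=\binom{n-1}2\frac{n-3}{n-1-d}\ge\binom{n-1}2\frac{n-3}{n-4}>\binom{n-1}2+1.
\]
So (\ref{eq:pairs}) holds in this case too.

(ii) With $k$ final blocks, superadditivity gives $\sum_j\binom{n_j}2\le\binom{m-k+1}2$. Hence $k\le m-n+1$ by (\ref{eq:budget}), and the bound follows from Lemma \ref{lem:posterior}.

(iii) Since $v(m,1)=1$ and $v(m,m)=1/m$, we have $1\le n_p\le m-1$. Budget $q_p$ guarantees $p$: by Proposition \ref{prop:algorithm} if $n_p\ge d$, and by querying every $d$-set otherwise. The index of budget $q_p-1$ exceeds $n_p$, so (i) gives $V(q_p-1)<p$ unless that budget is exceptional. If it is exceptional, then $d=2$ and $n_p\ge2$. In that case $q_p-2$ is nonnegative, has index $n_p+1$, and is not exceptional, so $V(q_p-2)<p$.
\end{proof}

\section{Technical material, Section \ref{sec:larger}}\label{app:larger}

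\begin{proof}[Proof of Theorem \ref{thm:general}]
For the upper bound, draw $\lceil pm\rceil$ candidates uniformly at random and cover every $d$-set that meets them. Each is then a block, so its score is known. The best of them is a winner with probability at least $p$.

For the lower bound, we may assume that $p>\varepsilon>1/m$. Let $q\equiv R(p)$. Proposition \ref{prop:ordinal} gives $W(q)\ge p$. By Lemma \ref{lem:posterior}, some family of at most $q$ queries has at least $p(m-1)+1\ge pm$ blocks. We show that adding at most $\varepsilon q$ queries produces at least $(p-\varepsilon)m$ singleton blocks. This implies $\cov(\lfloor(p-\varepsilon)m\rfloor)\le(1+\varepsilon)q$, which suffices.

Let $\beta$ be the number of blocks that are not singletons. If $\beta\le\varepsilon m$, no queries need be added. Otherwise, choose one representative from each of these blocks. We bound $q$ from below in two ways.

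First, any $d$-set that contains two representatives is covered. Hence $q\binom t2\ge\binom\beta2$, which implies $\beta/t\le2\sqrt q$.

Second, no two representatives $x$ and $y$ belong to exactly the same queries. If they did, take an uncovered $d$-set $S\ni x$. Then $(S\setminus\{x\})\cup\{y\}$ would be uncovered too, and $y$ would lie in the block of $x$. Hence $2^q\ge\beta>\varepsilon m$.

Let $\kappa\equiv\lceil1/\varepsilon\rceil$, and add queries that cover every $d$-set inside a block of size at most $\kappa$. If $t\ge\kappa$, one query holds $\lfloor t/\kappa\rfloor$ such blocks, so $2\kappa\beta/t+1$ queries suffice. If $t<\kappa$, then $2^\kappa\beta\le\kappa2^\kappa\beta/t$ queries suffice. In both cases we add at most $\kappa2^{\kappa+1}\sqrt q+1$ queries. Because $q>\log_2(\varepsilon m)$, this is at most $\varepsilon q$ once $m$ exceeds a threshold that depends only on $\varepsilon$. At most $\varepsilon m$ of the original blocks have more than $\kappa$ members, and every other block has now been split into singletons.
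\end{proof}

We use the following extension of the Frankl--R\"odl--Pippenger theorem, due to \citet{Kahn}; see also \citet{KK}. For every positive integer $\Delta$ and every $\varepsilon>0$ there is a $\theta>0$ with this property. Suppose that the edges of a finite hypergraph have size at most $\Delta$ and carry nonnegative weights, that the edges containing any vertex have total weight at least $1$, and that the edges containing any two distinct vertices have total weight at most $\theta$. Then the vertices can be covered by a number of edges that is at most $1+\varepsilon$ times the total weight.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The program (\ref{eq:lp}) is feasible for every right-hand side. By duality, its value is a maximum of finitely many linear functions of the right-hand side and is therefore continuous. In view of Theorem \ref{thm:general}, it suffices to show that $\cov(k)/\binom md\to L(p)$ whenever $k/m\to p\in(0,1)$.

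Fix a set of $k$ candidates, and say that a set has \emph{type} $i$ if it contains exactly $i$ of them. The fraction of $d$-sets with type $i$ tends to $\binom dip^i(1-p)^{d-i}$, and a query of type $j$ covers $\binom ji\binom{t-j}{d-i}$ of them. Given a cover, let $x_j\binom md$ be its number of queries of type $j$. Then $x$ satisfies (\ref{eq:lp}) up to an error that tends to zero, so $\liminf\cov(k)/\binom md\ge L(p)$.

Conversely, let $x$ be optimal, and spread weight $(1+\varepsilon)x_j\binom md$ evenly over the $t$-sets of each type $j\ge1$. Form the hypergraph whose vertices are the $d$-sets of positive type, with one edge for each such $t$-set, consisting of the vertices that it covers. Edges have size at most $\binom td$. By symmetry and (\ref{eq:lp}), every vertex has weight at least $1$ when $m$ is large. Each edge has weight $O(m^{d-t})$, and two distinct $d$-sets lie in $O(m^{t-d-1})$ common $t$-sets, so each pair of vertices has weight $O(1/m)$. Kahn's theorem gives $\cov(k)\le(1+\varepsilon)^2L(p)\binom md$ for large $m$.
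\end{proof}

\section{Exceptional budgets}\label{app:exception}

Consider the Borda count with $m=5$ and $t=2$. Budget $8$ is exceptional and has index $3$, and $v(5,3)=13/30$. The next result shows that Theorem \ref{thm:exact}(i) does not extend to this budget.

\begin{prop}
For the Borda count with five candidates, eight pairwise queries guarantee $9/20$.
\end{prop}

\begin{proof}
Subtract a constant so that the scores sum to zero. Divide the candidates at random into a pair and a triple, and make the six queries that cross the division. If the pair's total is nonnegative, query the pair and name its higher-scoring member. Otherwise, use two queries to isolate a random member of the triple. Name that member if its score is at least the average of the other two, and otherwise name one of those two at random. By the argument for $r=1$ in Proposition \ref{prop:algorithm}, this selects a best member of the triple with probability at least $1/2$.

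Fix a winner $c^*$ with score $s$. If $s=0$, every candidate wins, so let $s>0$. Let $j$ be the number of candidates with score below $-s$. Because the scores sum to zero, $j\le2$. Given that $c^*$ is in the pair, the pair's total is nonnegative with probability $1-j/4$.

Of the six pairs that exclude $c^*$, at least $2j+1$ have a negative total. For $j=0$, this holds because the four other scores have a negative sum. For $j=1,2$, it holds because every pair that contains one of the $j$ candidates has a negative total. The probability of success is therefore at least
\[
\frac25\Big(1-\frac j4\Big)+\frac35\cdot\frac{2j+1}6\cdot\frac12=\frac9{20}.\qedhere
\]
\end{proof}

Thus $R(p)=8=q_p-1$ when $m=5$ and $p=9/20$, whereas Table \ref{tab:four} shows that $R(p)=5=q_p$ when $m=4$ and $p=2/3$. Both alternatives in Theorem \ref{thm:exact}(iii) occur.

\end{document}
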